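\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\cx}{\mathsf{cx}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\len}{\mathsf{length}}
\newcommand{\CI}{\operatorname{\mathsf{CI-dim}}}

\begin{document}

\title[An inequality for the theta invariant]{An inequality for the theta invariant\\ and a theorem of Celikbas}
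\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a one-dimensional Cohen-Macaulay local ring $S/(f)$, where $f$ is a non zero-divisor and $N$ has finite projective dimension over $S$. Celikbas proved that, if $M\otimes N$ is torsion-free and Hochster's invariant $\theta(M,N)$ is zero, then $M$ and $N$ are torsion-free and Tor-independent. We derive this theorem, and its version in all dimensions, from one count of lengths in a complex with three terms. The proof uses no approximations, Tate homology, or depth formula for tensor products. It also shows that one of the depth hypotheses in higher dimension is superfluous.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian. We write $(R,\fm,k)$ for a local ring, and $\md R$ for the category of its finitely generated modules.

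Our subject is a criterion under which a torsion-free tensor product has torsion-free, Tor-independent factors. It arose in work on the following problem.

\begin{conjecture}[Huneke and Wiegand \cite{HW}]\label{HWC}
Over a one-dimensional local ring $R$, a torsion-free module $M\in\md R$ with rank is free as soon as $M\otimes_R\Hom_R(M,R)$ is torsion-free.
\end{conjecture}

Counterexamples over Gorenstein domains were found recently by Pham \cite{Pham} and by Christensen, Gerko and Iyengar \cite{CGI}. The conjecture does hold over hypersurfaces \cite{HW}. Celikbas extended that case to modules of finite projective dimension over a deformation of codimension one, by means of the next result.

\begin{thm}[{Celikbas \cite[1.3]{Ce}}]\label{Intro}
Let $f\in\fn$ be a non zero-divisor of a local ring $(S,\fn)$, and suppose $R=S/(f)$ is Cohen-Macaulay of dimension one. Let $M,N\in\md R$ be nonzero modules such that $M\otimes_RN$ is torsion-free and:
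\begin{enumerate}[\rm(i)]
\item one of $M$, $N$ has finite projective dimension over $S$;
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$;
\item $\theta^R(M,N)=0$.
\end{enumerate}
Then both modules are torsion-free, and $\Tor_i^R(M,N)=0$ for every $i\geq1$.
\end{thm}

Here $\theta^R$ is Hochster's invariant; see \ref{conv}. The full result \cite[3.2]{Ce} allows any positive dimension and is stated in terms of complete intersection dimension and complexity. It is Theorem \ref{Main} below, and our purpose is to give it a short proof.

The proof in \cite{Ce} first improves both modules. After setting aside the case of finite projective dimension, it replaces $M$ by its torsion-free quotient, using the additivity of $\theta$ and its vanishing on modules of finite length. It then replaces $N$ by a totally reflexive approximation. A vanishing theorem of Avramov and Buchweitz \cite[4.9]{AvBu} controls the low Tor modules, and the depth formula of Araya and Yoshino \cite[2.5]{ArY} gives the conclusion on depths. Related results were later obtained through Tate homology by Celikbas, Le, Matsui and Sadeghi \cite[Section 2]{CLMS} and by Asgharzadeh, Celikbas and Sadeghi \cite{ACS}. Their comparisons of Tate homology with $M\otimes_RN$ require $\depth(M)+\depth(N)\geq\depth(R)$, which is not given in Theorem \ref{Intro}. Das and Dey \cite{DD} prove a version for two-periodic modules, in which both factors are torsion-free from the start.

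In dimension one we leave both modules unchanged. We show that, if $\pd_S(N)<\infty$, the hypotheses of Theorem \ref{Intro} other than (iii) imply
\[
\theta^R(M,N)\leq-\len(V\otimes_RN),\quad\text{where $V$ is the torsion submodule of $M$.}
\]
So (iii) forces $V=0$, and the same count gives the vanishing of Tor. In higher dimension we apply the count to $M$ modulo a regular sequence. None of the tools listed above is needed. Apart from elementary facts on depth and length, we use the change of rings exact sequence, the Auslander-Buchsbaum formula and, for Theorem \ref{Main} only, the quasi-deformation by which $\theta$ is defined in \cite{Ce}.

Section 2 contains the preliminaries, and section 3 the proof. In section 4 we show that the inequality is sharp, and remove the depth hypothesis on $M$ from Theorem \ref{Main}.

\section{Preliminaries}

We fix notation and record four standard facts.

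\begin{chunk}\label{conv}\textbf{Conventions.}
For $X\in\md R$, let $\Gamma(X)$ be the largest submodule of finite length. Thus a nonzero $X$ has positive depth exactly when $\Gamma(X)=0$. If $R$ is Cohen-Macaulay of dimension one, $\Gamma(X)$ is the torsion submodule. Following Hochster \cite{Ho}, put
\[
\theta^R(X,N)=\len\Tor^R_{2n+2}(X,N)-\len\Tor^R_{2n+1}(X,N)\qquad(n\gg0)
\]
whenever these lengths are finite and their difference is eventually constant.
\end{chunk}

\begin{chunk}\label{CR}\textbf{Change of rings.}
Let $R=S/(f)$, where $f\in\fn$ is a non zero-divisor of a local ring $(S,\fn)$. Fix $0\neq N\in\md R$ with $\pd_S(N)\leq2$. For $X\in\md R$ write
\[
T_i(X)=\Tor_i^R(X,N)\quad\text{and}\quad H_i(X)=\Tor_i^S(X,N),
\]
or just $T_i$ and $H_i$. The spectral sequence $\Tor^R_p(X,\Tor^S_q(R,N))\Rightarrow H_{p+q}$ has two rows, so it gives the usual long exact sequence (see \cite[11.64]{Ro})
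\[
\cdots\to T_{i-1}\to H_i\to T_i\to T_{i-2}\to H_{i-1}\to\cdots.
\]
Since $H_i=0$ for $i\geq3$, we get $T_{i+2}\cong T_i$ for $i\geq2$, and an exact sequence
\begin{equation}\label{seven}\tag{\ref{CR}.1}
0\to T_3\to T_1\to H_2\to T_2\to X\otimes_RN\to H_1\to T_1\to0.
\end{equation}
Hence $\theta^R(X,N)$ is defined as soon as $T_i$ has finite length for $i\gg0$. In that case $T_i$ has finite length for all $i\geq2$, and $\theta^R(X,N)=\len T_2-\len T_3$.
\end{chunk}

\begin{chunk}\label{cut}
In the setting of \ref{CR}, let $x\in\fm$ be regular on $X$. Then:
\begin{enumerate}[\rm(i)]
\item If $T_i(X/xX)=0$, then $T_i(X)=0$.
\item If $\theta^R(X,N)$ is defined, then $\theta^R(X/xX,N)$ is defined and equals zero.
\end{enumerate}
Indeed, there are exact sequences $0\to T_i/xT_i\to T_i(X/xX)\to(0:_{T_{i-1}}x)\to0$, so (i) is Nakayama's lemma. On a module of finite length, the kernel and cokernel of $x$ have equal length. So in (ii), $T_i(X/xX)$ has length $\len(T_2/xT_2)+\len(T_3/xT_3)$ for every $i\geq3$.
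\end{chunk}

\begin{chunk}\label{fl}
In the setting of \ref{CR}, let $d=\dim(R)\geq1$. If $X$ is annihilated by an $N$-regular sequence of length $d-1$ (no condition when $d=1$), then $H_2(X)$ has finite length.

To see this, let $\fq\neq\fn$ be a prime of $S$ with $X_\fq\neq0\neq N_\fq$. Then $\fq/(f)$ contains the sequence, so $\depth(N_\fq)\geq d-1$, while $\depth(S_\fq)\leq\dim(S)-1=d$. The Auslander-Buchsbaum formula gives $\pd_{S_\fq}(N_\fq)\leq1$, and hence $H_2(X)_\fq=0$.
\end{chunk}

\begin{chunk}\label{QD}\textbf{Quasi-deformations.}
A quasi-deformation of codimension $c$ is a flat local map $R\to R'$ together with a presentation of $R'$ as a local ring $S$ modulo a regular sequence of length $c$. Put $(-)'=-\otimes_RR'$. For $0\neq N\in\md R$, the condition $\CI_R(N)<\infty$ means that $\pd_S(N')<\infty$ for some quasi-deformation. One can then take $c$ equal to the complexity $\cx_R(N)$; see \cite[5.10]{AGP} or \cite[4.1.3]{AvBu}.

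Suppose $\CI_R(N)<\infty$ and $\cx_R(N)\leq1$; the latter means that $N$ has bounded Betti numbers. We may take $R'=S/(f)$ with $f$ a non zero-divisor: if $c=0$, use $S=R'[\![t]\!]$ and $f=t$. After localizing $R'$ at a minimal prime of $\fm R'$, and $S$ at its preimage, $R'/\fm R'$ has finite length $\ell$. Then $\dim(R')=\dim(R)$, and the faithfully exact functor $(-)'$ commutes with Tor, preserves depth, and multiplies lengths by $\ell$; see \cite[1.2.16 and A.11]{BH} for depth and dimension.
\end{chunk}

\section{Proof of the main result}

The idea of comparing $\theta^R$ with lengths of Tor modules over $S$ is due to Hochster \cite{Ho}. Dao \cite[2.8]{Dao} used it to prove Tor-rigidity when $S$ is regular and unramified, and for such $S$ Theorem \ref{Intro} is a result of Celikbas, Iyengar, Piepmeyer and Wiegand \cite[3.6]{CIPW}. From the proof in \cite{Ce} we keep the reduction \ref{QD}, the use of a regular sequence, the vanishing of the map $T_2\to X\otimes_RN$, and the vanishing of the Euler characteristic of $N$ over $S$. The new step, which replaces the rest, is an embedding of $\Tor_1^S(\Gamma(X),N)$ into $\Tor_1^R(X,N)$.

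\begin{prop}\label{key}
In the setting of \ref{CR}, suppose $\theta^R(X,N)$ is defined, $H_2(X)$ has finite length, and $\Gamma(X\otimes_RN)=0$. Then
\[
\theta^R(X,N)\leq-\len\big(\Gamma(X)\otimes_RN\big).
\]
If $\theta^R(X,N)=0$, then $\Gamma(X)$, $H_2(X)$, and $T_i(X)$ for all $i\geq1$ are zero.
\end{prop}

\begin{proof}
As $T_2$ has finite length, its map to $X\otimes_RN$ is zero. So \eqref{seven} breaks into
\begin{equation}\label{two}\tag{\ref{key}.1}
0\to T_3\to T_1\to H_2\to T_2\to0\quad\text{and}\quad0\to X\otimes_RN\to H_1\to T_1\to0.
\end{equation}
By the first sequence, $T_1$ has finite length and $\theta^R(X,N)=\len H_2-\len T_1$. By the second, every finite length submodule of $H_1$ embeds into $T_1$.

Let $P=(0\to S^c\to S^b\to S^a\to0)$ be a free resolution of $N$ over $S$. Inverting $f$ kills $N$, so $a-b+c=0$. Put $V=\Gamma(X)$, and regard $V\otimes_SP$ as a subcomplex of
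\[
X\otimes_SP=(0\to X^c\xrightarrow{\ \partial\ }X^b\to X^a\to0).
\]
Since $\ker\partial=H_2$ has finite length, so does $\partial^{-1}(V^b)$, and therefore $\partial^{-1}(V^b)=V^c$. It follows that $H_2(V)=H_2$ and that $H_1(V)\to H_1$ is injective. Thus $H_1(V)$ embeds into $T_1$, and
\begin{align*}
\theta^R(X,N)&=\len H_2-\len T_1\\
&\leq\len H_2(V)-\len H_1(V)=-\len(V\otimes_RN).
\end{align*}
The last equality holds because $V\otimes_SP$ has Euler characteristic $(a-b+c)\len V=0$.

If $\theta^R(X,N)=0$, then $V\otimes_RN=0$, so $V=0$. Hence $H_2=H_2(V)=0$ and $\len T_1=\len H_2=0$. Now $T_2=T_3=0$ by \eqref{two}, and the higher $T_i$ vanish by periodicity.
\end{proof}

We can now prove the theorem in full.

\begin{thm}[{Celikbas \cite[3.2]{Ce}}]\label{Main}
Suppose $R$ is Cohen-Macaulay of dimension $d\geq1$. Let $M,N\in\md R$ be such that $M\otimes_RN$ is nonzero and maximal Cohen-Macaulay, and:
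\begin{enumerate}[\rm(i)]
\item $N$ has finite complete intersection dimension and complexity at most one;
\item $\Tor_i^R(M,N)$ has finite length for $i\gg0$;
\item $M$ and $N$ have depth at least $d-1$;
\item either $d\geq2$, or $\theta^R(M,N)=0$.
\end{enumerate}
Then both modules are maximal Cohen-Macaulay, and $\Tor_i^R(M,N)=0$ for every $i\geq1$.
\end{thm}

\begin{proof}
By \ref{QD} we may assume $R=S/(f)$, with $f$ a non zero-divisor and $\pd_S(N)<\infty$. Then $\pd_S(N)=d+1-\depth(N)\leq2$, so we are in the setting of \ref{CR}.

Choose a sequence $\mathbf{x}=x_1,\ldots,x_{d-1}$ in $\fm$ that is regular on $M\oplus N\oplus(M\otimes_RN)$, and put $X=M/\mathbf{x}M$. Then $X\otimes_RN$ has depth one, and $H_2(X)$ has finite length by \ref{fl}. Moreover $\theta^R(X,N)=0$, by (iv) if $d=1$, and by \ref{cut}(ii), applied $d-1$ times, if $d\geq2$. Proposition \ref{key} gives $\Gamma(X)=0$ and $T_i(X)=0$ for all $i\geq1$. So $\depth(M)=d$, and $\Tor_i^R(M,N)=0$ for all $i\geq1$ by \ref{cut}(i).

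It remains to treat $N$. We have $H_2(X)=0$ by the proposition, and $H_1(X)\cong X\otimes_RN$ by \eqref{two}. Choose $y\in\fm$ regular on $X$ and on $H_1(X)$. The exact sequence
\[
H_2(X)\to H_2(X/yX)\to H_1(X)\xrightarrow{\ y\ }H_1(X)
\]
shows that $H_2(X/yX)=0$. The module $X/yX$ is nonzero of finite length, so it contains $k$. The functor $H_2$ is left exact, since $H_3=0$. Hence $\Tor_2^S(k,N)=0$, that is, $\pd_S(N)\leq1$, and $\depth(N)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro}]
By symmetry assume $\pd_S(N)<\infty$. Over $R$, a nonzero module is torsion-free exactly when it is maximal Cohen-Macaulay. So the preceding proof applies from its second sentence on, with $d=1$ and $X=M$.
\end{proof}

\section{Some corollaries of the main result}

The argument gives two things beyond Theorem \ref{Main}. The first is the inequality announced in the introduction.

\begin{cor}\label{ineq}
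Let $R=S/(f)$ be as in Theorem \ref{Intro}, and let $M,N\in\md R$ be nonzero with $\pd_S(N)<\infty$. If $\theta^R(M,N)$ is defined and $M\otimes_RN$ is torsion-free, then
\[
\theta^R(M,N)\leq-\len\big(\Gamma(M)\otimes_RN\big).
\]
\end{cor}

\begin{proof}
We have $\pd_S(N)\leq\depth(S)=2$, so \ref{fl} and Proposition \ref{key} apply with $X=M$.
\end{proof}

A familiar pair of modules, also considered in \cite[Section 4]{Ce}, attains this bound with both sides nonzero.

\begin{eg}
Take $R=k[\![x,y]\!]/(xy)$, $M=R/(x^2)$ and $N=R/(x)$. Then $M\otimes_RN\cong N$ is torsion-free, and $\Gamma(M)=xM\cong k$. The differentials in the minimal free resolution of $N$ are alternately $x$ and $y$. So, for $i\geq1$, the module $\Tor_i^R(M,N)$ is $k$ if $i$ is odd and zero if $i$ is even. Both sides of the inequality equal $-1$.
\end{eg}

The second is that the depth of $M$ need not be restricted.

\begin{cor}\label{nodepth}
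Theorem \ref{Main} remains true if {\rm(iii)} is weakened to $\depth(N)\geq d-1$.
\end{cor}

\begin{proof}
We may assume $d\geq2$ and, as before, that we are in the setting of \ref{CR}. It is enough to show $\depth(M)\geq d-1$.

Starting from $M_0=M$, we construct an $N$-regular sequence $x_1,\ldots,x_{d-1}$ and modules $M_j$, for $j\leq d-1$, such that $(x_1,\ldots,x_j)M_j=0$, $\depth(M_j\otimes_RN)=d-j$, and $\theta^R(M_j,N)$ is defined. Given $M_j$ with $j\leq d-2$, put $U_j=M_j/\Gamma(M_j)$. As $\Gamma(M_j)$ has finite length, $\theta^R(U_j,N)$ is defined and the map $\Gamma(M_j)\otimes_RN\to M_j\otimes_RN$ is zero. Hence $U_j\otimes_RN\cong M_j\otimes_RN$, and there is a surjection
\begin{equation}\label{onto}\tag{\ref{nodepth}.1}
T_1(U_j)\twoheadrightarrow\Gamma(M_j)\otimes_RN.
\end{equation}
Choose $x_{j+1}\in\fm$ regular on $U_j$, $U_j\otimes_RN$ and $N/(x_1,\ldots,x_j)N$. Then $M_{j+1}=U_j/x_{j+1}U_j$ has the required properties, and $\theta^R(M_{j+1},N)=0$ by \ref{cut}(ii).

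By \ref{fl} and Proposition \ref{key}, $T_1(M_{d-1})=0$. Whenever $T_1(M_{j+1})=0$, we get $T_1(U_j)=0$ from \ref{cut}(i), and then $M_j=U_j$ from \eqref{onto}. By descending induction, $M_j=U_j$ for all $j\leq d-2$. So $x_1,\ldots,x_{d-1}$ is $M$-regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArY} T. Araya and Y. Yoshino, \emph{Remarks on a depth formula, a grade inequality and a conjecture of Auslander}, Comm. Algebra \textbf{26} (1998), 3793--3806.

\bibitem{ACS} M. Asgharzadeh, O. Celikbas and A. Sadeghi, \emph{Studies on a relationship between Tate homology and local cohomology of tensor products of modules}, arXiv:2611.26812.

\bibitem{AvBu} L. L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, \emph{Complete intersection dimension}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{86} (1997), 67--114.

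\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1993.

\bibitem{Ce} O. Celikbas, \emph{On the vanishing of the theta invariant and a conjecture of Huneke and Wiegand}, Pacific J. Math. \textbf{309} (2020), 103--144. Our references are to the version arXiv:1805.04568.

\bibitem{CIPW} O. Celikbas, S. B. Iyengar, G. Piepmeyer and R. Wiegand, \emph{Criteria for vanishing of Tor over complete intersections}, Pacific J. Math. \textbf{276} (2015), 93--115.

\bibitem{CLMS} O. Celikbas, U. Le, H. Matsui and A. Sadeghi, \emph{Remarks on a conjecture of Huneke and Wiegand and the vanishing of (co)homology}, J. Math. Soc. Japan \textbf{76} (2024), 951--974.

\bibitem{CGI} L. W. Christensen, A. Gerko and S. B. Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem{Dao} H. Dao, \emph{Decent intersection and Tor-rigidity for modules over local hypersurfaces}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2803--2821.

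\bibitem{DD} N. Das and S. Dey, \emph{Some remarks on two-periodic modules over local rings}, arXiv:2307.12752.

\bibitem{Ho} M. Hochster, \emph{The dimension of an intersection in an ambient hypersurface}, Algebraic geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981, 93--106.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476; correction, Math. Ann. \textbf{338} (2007), 291--293.

\bibitem{Pham} S. Pham, \emph{A counterexample to the Huneke-Wiegand conjecture}, arXiv:2609.07615.

\bibitem{Ro} J. J. Rotman, \emph{An introduction to homological algebra}, Pure Appl. Math. 85, Academic Press, 1979.

\end{thebibliography}

\end{document}
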